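\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
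\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normalizing factors for exceptional groups]{On the global normalizing factors of intertwining operators for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove property (TWN+) of Finis and Lapid, a logarithmic bound for the variation of global normalizing factors, for all split reductive groups over number fields without factors of type $E_7$ or $E_8$, for all inner forms of $E_6$, and for all trialitarian forms of $D_4$. For generic cuspidal data on an arbitrary quasi-split group we prove the bound outside an interval of polynomially small length around the origin. The first result rests on a criterion which asks only for a bound on the number of poles of partial $L$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
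\tableofcontents

\section{Introduction}

This paper concerns the scalar factors which normalize the global intertwining operators of a connected reductive group $G$ over a number field $F$. A Levi subgroup $M$, a root $\alpha\in\Sigma_M$ and a representation $\pi\in\Pi_{\rm disc}(M(\A))$ give rise to a meromorphic function $n_\alpha(\pi,s)$, of absolute value one on the imaginary axis. Following Finis and Lapid \cite{FL}, one says that $G$ has property (TWN+) if
\begin{equation}\label{TWN}
\int_T^{T+1}\abs{n_\alpha'(\pi,\iii t)}\,dt\ll\log\big(\abs T+\Lambda(\pi_\infty;p^{\rm sc})+\level(\pi;p^{\rm sc})\big)
\end{equation}
for all $M$, $\alpha$, $\pi$ and $T\in\R$. The last two terms measure the infinitesimal character and the level of $\pi$. This sharpens property (TWN) of \cite{FLM}, the global ingredient in bounding the continuous spectrum in the trace formula.

The estimate is expected for every $G$. In \cite[Theorem 3.11]{FL} it is proved for inner forms of $\GL(n)$, for quasi-split classical groups and for $G_2$. It is derived there from property (L), which requires the relevant $L$-functions to have functional equations, boundedly many poles and polynomially bounded conductors. Finis and Lapid ask whether less would suffice [ibid., Remark 3.10]. They point out that the last two conditions are unknown in general even for generic representations [ibid., Remark 3.7], and they leave open the exceptional groups of higher rank [ibid., Remark 6.2].

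Our main result (Theorem \ref{main}) is that \emph{(TWN+) holds for every split group without factors of type $E_7$ or $E_8$, for every inner form of $E_6$, and for every group of type $^3D_4$ or $^6D_4$}. In particular it holds for split $F_4$ and $E_6$. The proof does not use the endoscopic classification. For generic cuspidal $\pi$ and an \emph{arbitrary} quasi-split group, including $E_7$ and $E_8$, we prove the logarithmic bound with a very short interval around $t=0$ removed, and we bound the winding number over every interval (Theorem \ref{generic}). We do not obtain (TWN+) for all reductive groups; see Remark \ref{open}.

Section \ref{sec:fn} contains the function theory. In \S\ref{sec:crit} we show that (TWN+) follows from a logarithmic bound on the number of poles of the partial $L$-functions in $\Re s\ge-\frac14$. Functional equations and conductors of the individual $L$-functions play no role in this criterion. They are replaced by the Maass--Selberg relation, whose use for estimating $L$-functions is familiar from Gelbart--Lapid \cite{GL}. Generic representations are treated in \S\ref{sec:gen}, and \S\ref{sec:cl} collects the cases which follow from the criterion and known results.

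Two $L$-functions of non-generic cusp forms need more work. For the half-spin $L$-function which occurs in $E_6$ (\S\ref{sec:E6}) we use a residual Eisenstein series on $E_7$. The idea of learning about $L$-functions from residual data on a larger group appears in M{\oe}glin--Waldspurger \cite{MW89}, and the resolvent argument is adapted from Langlands \cite[Ch.~7]{La}. For the spin $L$-function of $\GSp(6)$, which occurs in $F_4$ (\S\ref{sec:F4}), we use theta lifts. The lift to $\GSO(8)$ was combined with triality by Chenevier--Gan \cite{CG}. When this lift vanishes we go up the tower and induce to $E_6$ or $E_7$.

Unexplained notation is that of \cite{FL}, which we quote with the numbering of the arXiv version.

\section{Estimates for logarithmic derivatives}\label{sec:fn}

\subsection{}
We consider families of non-zero meromorphic functions on $\C$, each member of which comes with a number $Q\ge2$. All constants are uniform in the family. We write $s=x+\iii t$ and $\LL(T)=\log(\abs T+Q)$. Zeros and poles are counted with multiplicity.

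\begin{definition}
\begin{enumerate}
\item A multiset in $\C$ is \emph{sparse} if for every $T\in\R$ it has $O(\LL(T))$ elements with $\abs{t-T}\le1$. A function is sparse on a set $\Omega$ if its zeros and poles in $\Omega$ are sparse.
\item A function $f$ is \emph{moderate} if, for some constant $C$,
\[
\abs{f(s)}\le\big((Q+\abs t)(1+1/\abs t)\big)^C\quad(x\ge0,\ t\ne0),\qquad C^{-1}\le\abs{f(s)}\le C\quad(x\ge C).
\]
\item A function $f$ is \emph{tame} if for all $R\ge1$ and $T\in\R$ it can be written on the disc $\abs{s-\iii T}\le R$ as $e^{g(s)}\prod_{k=1}^K(s-\rho_k)^{\pm1}$, where $\abs{\rho_k-\iii T}\le2R$, $g$ is holomorphic, and $K+\abs{g'}\ll_R\LL(T)$.
\end{enumerate}
\end{definition}

Products and quotients of tame functions are tame, and a tame function is sparse on every vertical strip. The integral of $\abs{\Re(s-\rho)^{-1}}$ over a vertical line is at most $\pi$. Hence for tame $f$ and bounded $x$ we have
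\begin{equation}\label{L1}
\int_T^{T+1}\abs{\Re\frac{f'}{f}(x+\iii t)}\,dt\ll\LL(T).
\end{equation}

The logarithmic derivatives of $1-aq^{-s}$ ($a\neq0$, $q\ge2$) and of $\Gamma_\R(s+a)/\Gamma_\R(s+a+1)$ are
\[
-\frac{\log q}2+\sum_\rho\frac1{s-\rho}\qquad\text{and}\qquad-\sum_{k\ge0}\frac{(-1)^k}{s+a+k},
\]
where the first sum is taken symmetrically over the zeros. On $\abs{s-\iii T}\le R$, the terms whose poles lie outside $\abs{s-\iii T}\le2R$ contribute $O(\log q)$ and $O(1)$, respectively, uniformly in $a$. Thus a product of such factors is tame, provided that $\sum\log q\ll\log Q$ and that there are boundedly many $\Gamma$-quotients.

\begin{lemma}\label{jensen}
Fix $x_0\ge0$. Suppose that $f$ is moderate and has $O(\log Q)$ poles in $\Re s>x_0$. Then $f$ is sparse on $\Re s\ge x_0+\epsilon$ for every $\epsilon>0$, and
\[
\int_{T-R}^{T+R}\big|\log\abs{f(x+\iii t)}\big|\,dt\ll_R\LL(T),\qquad x_0\le x\le R.
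\]
\end{lemma}

\begin{proof}
The poles in question are of the form $x_0+p$ with $0<p<C$. Taking $C$ to be an integer, put
\[
\phi(z)=f(x_0+z)\Big(\frac z{2(z+1)(z+Q)}\Big)^C\prod_p\frac{z-p}{z+p}.
\]
This function is holomorphic and bounded on $\Re z\ge0$, and $\abs\phi\le1$ on the boundary, hence everywhere. At $z_0=A+\iii T$, with $A$ large and fixed, we have $-\log\abs{\phi(z_0)}\ll\LL(T)$. Now
$\abs{\phi(z_0)}\le\prod_\rho\abs{(z_0-\rho)/(z_0+\bar\rho)}$, the product being over the zeros of $\phi$. Each zero with $\epsilon\le\Re\rho\le C$ and $\abs{\Im\rho-T}\le1$ gives a factor bounded away from $1$. This proves the first assertion. The second follows from Poisson's inequality at $z_0$ for the non-positive subharmonic function $\log\abs\phi$ on $\Re z\ge x-x_0$, since $\log\abs{f(x_0+z)/\phi(z)}$ satisfies the required bound.
\end{proof}

The lemma does not count the zeros close to the imaginary axis. They are the only remaining obstacle.

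\begin{proposition}\label{tame}
Let $f$ be moderate and sparse on $\Re s>0$. Suppose that $n=fh$ satisfies $n(s)\overline{n(-\bar s)}=1$ for some tame $h$. Then $n$ and $f$ are tame.
\end{proposition}

\begin{proof}
Let $\Omega$ be the disc $\abs{s-\iii T}\le2R$. The function $n$ has no zeros or poles on $\iii\R$, and $O(\LL(T))$ of them in the right half of $\Omega$. Let $B$ be the product of $\big((s-\rho)/(s+\bar\rho)\big)^{\operatorname{ord}_\rho n}$ over the latter. Then $u=\log\abs{n/B}$ is harmonic on $\Omega$ and odd under reflection in $\iii\R$.

For a suitable constant $k$, the functions $\log\abs f$, $\log\abs B$ and $\log\abs h-k$ have $L^1$-norm $O(\LL(T))$ on each vertical chord of $\Omega$ with $x\ge0$. For $f$ this is Lemma \ref{jensen}. Since $u=0$ on the chord $x=0$, we get $k\ll\LL(T)$. Therefore $\iint_\Omega\abs u\ll\LL(T)$. It follows that the gradient of $u$, and thus the logarithmic derivative of $n/B$, is $O(\LL(T))$ on $\abs{s-\iii T}\le R$.
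\end{proof}

\subsection{}
Real poles will sometimes be controlled by the following observation.

\begin{lemma}\label{interlace}
Let $X(s)=f(s)N(s)$ be a meromorphic family of operators on a finite-dimensional Hilbert space, with $f$ scalar. Suppose that on a real interval $I$ the function $f$ is real, $X$ is hermitian, $N$ is holomorphic of constant non-zero rank, and the poles of $X$ are simple with positive semi-definite residues. Then the poles of $f$ in $I$ are simple, and any two of them are separated by a zero of $f$.
\end{lemma}

\begin{proof}
The hermitian operator $N(s)$ has constant rank on $I$, hence constant signature. So all residues of $f$ in $I$ have the same sign, and $f$ changes sign between consecutive poles.
\end{proof}

\section{Global normalizing factors and poles of $L$-functions}\label{sec:crit}

\subsection{}
By a \emph{pair} $(H,L)$ we mean a reductive group $H$ over $F$ together with a Levi factor of a maximal parabolic subgroup $P=LU$. Its \emph{type} is the pair of absolute root systems. Let $r_1,\dots,r_l$ be the associated representations of ${}^LL$, as in \cite[\S3]{FL}. They are listed in \cite[Appendix C]{Shb}.

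Let $\sigma\in\Pi_{\rm cusp}(L(\A))$. Let $S$ be a finite set of places, containing a fixed sufficiently large set, such that $\sigma_v$ is $\K_v\cap L(F_v)$-spherical for $v\notin S$. We put
\[
Q=\Lambda(\sigma_\infty)+\level(\sigma)+\prod_{v\in S,\ v\nmid\infty}q_v,\qquad
D_j(s)=L^S(s,\sigma,r_j),\qquad c(s)=\prod_{j=1}^l\frac{D_j(js)}{D_j(js+1)}.
\]
The terminology of \S\ref{sec:fn} refers to the family of all $(\sigma,S)$. The Euler products converge absolutely and uniformly in a fixed right half-plane.

The normalizing factor of $\sigma$ is $n(s)=c(s)\prod_{v\in S}n_v(s)$. Here $n_v$ is a rational function of $q_v^{-s}$ of bounded degree, or a constant times boundedly many quotients $\Gamma_\R(js+a)/\Gamma_\R(js+a+1)$, and $n(s)\overline{n(-\bar s)}=1$ \cite[\S3]{FL}. Hence
\begin{equation}\label{FE}
n(s)/c(s)\quad\text{and}\quad c(s)\overline{c(-\bar s)}\quad\text{are tame.}
\end{equation}
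For the same reason it is harmless to add to $S$ places with $\prod q_v\le Q^{O(1)}$.

We call $\sigma$ \emph{self-associate} if $w\sigma\simeq\sigma$ for an element $w$ which normalizes $L$ and takes $P$ to the opposite group $\bar P=L\bar U$. In this case the $D_j$ are real on $\R$, because $w$ takes $r_j$ to $r_j^\vee$ and $\sigma$ is unitary.

We shall move between groups by means of the following lemma.

\begin{lemma}\label{change}
Let $\iota:L'\to L$ be a homomorphism of reductive groups with central kernel and normal image. Say that cuspidal representations $\sigma$ of $L(\A)$ and $\sigma'$ of $L'(\A)$ match if their Satake parameters outside $S$ correspond under the dual of $\iota$. Up to a harmless enlargement of $S$:
\begin{enumerate}
\item every $\sigma$ matches some $\sigma'$ with $\log Q(\sigma')\ll\log Q(\sigma)$;
\item if $\iota$ is an embedding whose image contains $L^{\rm der}$, then every $\sigma'$ matches some $\sigma$ with $\log Q(\sigma)\ll\log Q(\sigma')$.
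\end{enumerate}
\end{lemma}

\begin{proof}
The second part is shown in the proof of \cite[Lemma 2.14]{FL}. For the first we argue as in [ibid., Lemma 2.13]. Let $Z$ be the centralizer of $\iota(L')$. Then $L(\A)$ is a finite union of sets $L(F)\iota(L'(\A))Z(F_\infty)g_i\K_L$, with finite adelic points $g_i$. If $0\ne\varphi\in\sigma$ is fixed by $\K_L(\mathfrak n)$, some function $h\mapsto\varphi(\iota(h)zg_ik)$ is therefore non-zero. It is a cusp form whose level divides a fixed multiple of $\mathfrak n$, and whose infinitesimal character and Hecke eigenvalues outside $S$ are induced by those of $\sigma$. Take for $\sigma'$ a constituent of the representation it generates.
\end{proof}

\begin{remark}\label{image}
Let $(H',L')$ be a split pair with $H'$ simple and simply connected. Then its representation $r_1$ is faithful on the dual group of $L'$. If $L$ is split and an irreducible representation $r$ of its dual group has the same image as $r_1$, we thus obtain a map $L'\to L$, and $L^S(s,\sigma,r)=L^S(s,\sigma',r_1)$.
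\end{remark}

\subsection{}
Let $M(s)$ be the global intertwining operator from $P$ to $\bar P$ on the representation induced from $\sigma$. On vectors which are spherical outside $S$ it equals $c(s)\bigotimes_{v\in S}M_v(s)$, where $M_v(s)$ is the unnormalized local operator. We recall that
\begin{equation}\label{local}
\text{on a fixed bounded real interval, $M_v(s)$ is regular and bijective off $O(1)$ points.}
\end{equation}
Indeed, for finite $v$ its poles are zeros of a polynomial in $q_v^{-s}$ of bounded degree \cite[\S IV.1]{Wa}. For infinite $v$ they lie in boundedly many arithmetic progressions of fixed differences, as one sees by embedding $\sigma_v$ in a principal series and reducing to real rank one \cite[Ch.~10]{Wal}. The same holds for the operator from $\bar P$ to $P$, and the composite of the two is the scalar $n_v(s)\overline{n_v(-\bar s)}$.

\begin{proposition}\label{MS}
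For every pair there is a constant $C$ such that
\[
\abs{c(s)}\le(Q+\abs t)^C(1+x/\abs t),\qquad x\ge0,\ t\ne0.
\]
If $\sigma$ is not self-associate, the last factor may be omitted. In particular $c$ is moderate. Its poles in $\Re s\ge0$ are real, positive and simple, they are poles of $M(s)$, and they occur only for self-associate $\sigma$.
\end{proposition}

\begin{proof}
We may assume that $x$ is bounded and positive. Fix a sufficiently regular truncation parameter $Y$; it depends only on $H$. By the Maass--Selberg relation \cite[\S IV.3]{MW}, the squared norm of the truncated Eisenstein series attached to a unit vector $\varphi$ is
\[
\frac{e^{2xY}-e^{-2xY}\norm{M(s)\varphi}^2}{2x}+E,\qquad\abs E\le\frac{\norm{M(s)\varphi}}{\abs t},
\]
and $E=0$ unless $\sigma$ is self-associate. Since this is non-negative,
\begin{equation}\label{opbound}
\norm{M(s)}\le e^{2xY}(1+2x/\abs t),
\end{equation}
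without the last factor if $\sigma$ is not self-associate. It remains to bound the local operators from below. As usual, we test them on sections supported in the open cell.

Let $v\in S$ be finite, and let $\xi\in\sigma_v$ be a unit vector of minimal level. There is an open subgroup $J\subset\K_v$ of index at most $(q_v\level_v(\sigma_v))^{O(1)}$ which has an Iwahori factorization with respect to $P$ and is such that $J\cap L(F_v)$ fixes $\xi$. (For almost all $v$ a principal congruence subgroup will do. At the other places one loses a bounded power of $q_v$; cf.~the proof of \cite[Lemma 3]{FL2}.) Let $f$ be the $J$-invariant section supported on $P(F_v)J$ with $f(1)=\xi$. Then $\norm f\le1$ and $M_v(s)f(1)=\operatorname{vol}(J\cap\bar U(F_v))\xi$. Since $M_v(s)f$ is $J$-invariant,
\[
\norm{M_v(s)f}\ge(q_v\level_v(\sigma_v))^{-O(1)}.
\]

At infinity let $\xi$ be a unit vector in a minimal $K$-type of $\sigma_\infty$. This $K$-type and the Casimir eigenvalue are bounded polynomially in $\Lambda(\sigma_\infty)$ \cite[Remark 2.8]{FL}. So the first derivatives of $\xi$ have norm at most $Q^{O(1)}$. Fix $g\in C_c^\infty(\bar U(F_\infty))$ of integral one, and let $f_s$ be the section supported in the open cell with $f_s(\bar u)=g(\bar u)\xi$. Then $\norm{f_s}\ll1$. For $k$ in a fixed neighborhood of $1$ in $\K_\infty$ and all $s$, the value $M_\infty(s)f_s(k)$ is the integral of $f_s(\bar uk)$ over a fixed compact set. It equals $\xi$ at $k=1$, and its derivatives in $k$ are at most $(Q+\abs t)^{O(1)}$. Hence
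\[
\norm{M_\infty(s)f_s}\ge(Q+\abs t)^{-O(1)}.
\]
The operators $M_\infty(s)$ form a meromorphic family of continuous operators on smooth vectors \cite[Ch.~10]{Wal}, so \eqref{opbound} applies to the product of our sections. The assertions follow.
\end{proof}

The same sections show that an unnormalized local intertwining operator between opposite parabolic subgroups, maximal or not, vanishes at no value of the parameter.

\subsection{}
We can now formulate the criterion.

\begin{definition}
A pair is \emph{tame} if $c$ is tame. It has \emph{property (P)} if the poles of each $D_j$ in $\Re s\ge-\frac14$ are sparse.
\end{definition}

\begin{proposition}\label{P}
\begin{enumerate}
\item If the poles of each $D_j$ in $\Re s\ge0$ are sparse, then $c$ has $O(\log Q)$ poles in $\Re s\ge0$, and $c$ and all $D_j$ are sparse on $\Re s\ge\epsilon$ for every $\epsilon>0$.
\item A pair with property (P) is tame. If moreover $l=1$, then $D_1$ is sparse on every right half-plane.
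\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of $x>0$ such that all $D_j(js)$ are sparse on $\Re s\ge x$. It contains all large $x$. Suppose that $x\ge0$ and $x+1/l\in\mathcal X$. Then the denominators $D_j(js+1)$ are sparse on $\Re s\ge x$, and hence so are the poles of $c$. As these are real, there are $O(\log Q)$ of them. By Lemma \ref{jensen}, $c$ is sparse on $\Re s\ge x+\epsilon$, and so is $\prod_jD_j(js)$. Each factor has sparse poles, so each has sparse zeros. Thus $x+\epsilon\in\mathcal X$ for all $\epsilon>0$. Iterating, we obtain the first part.

Assume (P). In the strip $-\frac1{4l}\le\Re s\le0$ the numerators $D_j(js)$ have sparse poles by hypothesis, and the denominators have sparse zeros by the first part. So the poles of $c$ in this strip are sparse. By \eqref{FE}, the zeros of $c$ in $0\le\Re s\le\frac1{4l}$ are sparse. Hence $c$ is sparse on $\Re s>0$, and it is tame by Proposition \ref{tame}. If $l=1$ we have $D_1(s)=D_1(s+k)\prod_{i=0}^{k-1}c(s+i)$, which gives the last claim.
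\end{proof}

For a Levi subgroup $M$ of $G$ and $\beta\in\Sigma_M$, let $H$ be the simply connected cover of the $F$-simple group generated by $U_{\pm\beta}$, and let $L$ be the preimage of $M$. We call these $(H,L)$ the \emph{pairs of $G$}.

\begin{theorem}\label{criterion}
If all pairs of $G$ are tame, in particular if they have property (P), then $G$ satisfies (TWN+).
\end{theorem}

\begin{proof}
Let $M$, $\alpha$, $\pi$ be as in \eqref{TWN}, and put $Q_0=\Lambda(\pi_\infty;p^{\rm sc})+\level(\pi;p^{\rm sc})$. By \cite[Lemma 2.13 and the proof of Proposition 3.8]{FL} there is $\pi_1\in\Pi_{\rm disc}(\tilde M_\alpha(\A))$ with $\Lambda(\pi_{1,\infty})+\level(\pi_1)\ll Q_0$ such that
\[
\prod_{v\notin S}n_{\alpha,v}(\pi,s)=\prod_j\frac{L^S(js,\pi_1,r_j)}{L^S(js+1,\pi_1,r_j)}.
\]
Here $S$ consists of a fixed set and the places dividing $\level(\pi_1)$. The representation $\pi_1$ is a subquotient of a representation induced from cuspidal data $(\sigma,\lambda)$ with $\level(\sigma)+\Lambda(\sigma_\infty)+\norm\lambda^2\ll Q_0$ and $\norm{\Re\lambda}\ll1$ [ibid., proof of Lemma 2.12]. Restricting the $r_j$ to the corresponding dual Levi subgroup, we rewrite the right-hand side as
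\[
\prod_\beta c_\beta(\kappa_\beta s+\lambda_\beta).
\]
The product is over the reduced roots $\beta$ of this Levi subgroup in $U_\alpha$, the $\kappa_\beta>0$ lie in a fixed finite set, and $\lambda_\beta$ is linear in $\lambda$. By Lemma \ref{change}, each $c_\beta$ is the function $c$ of a pair of $G$, with $\log Q\ll\log Q_0$. Now apply \eqref{L1} to the $c_\beta$ and to the tame function $\prod_{v\in S}n_{\alpha,v}(\pi,s)$. This gives \eqref{TWN}, since $\abs{n_\alpha'}=\abs{\Re n_\alpha'/n_\alpha}$ on $\iii\R$.
\end{proof}

Property (L) of \cite{FL} implies (P) for all pairs of $G$, so this theorem contains [ibid., Proposition 3.8]. The rest of the paper is devoted to the following two results.

\begin{theorem}\label{main}
Let $G$ be a reductive group over a number field $F$. Write the isotropic $F$-simple factors of the simply connected cover of $G^{\rm der}$ as $\Res_{F_i/F}G_i$, with $G_i$ absolutely simple. Suppose that each $G_i$ is one of the following:
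\begin{enumerate}
\item a split group of type $A_n$, $B_n$, $C_n$, $D_n$, $G_2$, $F_4$ or $E_6$;
\item an inner form of the split group of type $E_6$;
\item a group of type $^3D_4$ or $^6D_4$.
\end{enumerate}
Then $G$ satisfies (TWN+).
\end{theorem}

\begin{theorem}\label{generic}
Let $G$ be any quasi-split group, let $\pi\in\Pi_{\rm cusp}(M(\A))$ be globally generic, and put $\LL=\log(\abs T+\Lambda(\pi_\infty)+\level(\pi))$. Then for every interval $I\subset[T,T+1]$ and every $0<\eta\le1$ we have
\[
\abs{\int_I\frac{n_\alpha'}{n_\alpha}(\pi,\iii t)\,dt}\ll\LL,\qquad
\int_{I\setminus[-\eta,\eta]}\abs{n'_\alpha(\pi,\iii t)}\,dt\ll\LL+\log\frac1\eta .
\]
The implied constants depend only on $G$.
\end{theorem}

Restriction of scalars does not change the Euler products. For Theorem \ref{main} it is therefore enough to show that the pairs of the groups $G_i$ are tame. This is done in \S\S\ref{sec:cl}--\ref{sec:F4}.

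\section{Generic representations}\label{sec:gen}

In this section we prove Theorem \ref{generic}. We have no bound for the number of real poles here. Instead we show that they nearly cancel against real zeros.

A \emph{chain} is a rational function $R(s)=\prod_i(s-y_i)/(s-x_i)$, where the intervals with endpoints $x_i,y_i$ do not overlap and lie in a fixed bounded real interval. Write $\log\frac{s-y_i}{s-x_i}=-\int_{x_i}^{y_i}\frac{du}{s-u}$. We find that for $t\ne0$, whatever the number of factors,
\begin{equation}\label{chain}
\big|\log\abs{R(s)}\big|\ll\log(2+1/\abs t),\qquad\abs{\arg R(s)}\le\pi,\qquad\abs{R'(s)/R(s)}\le\pi/\abs t .
\end{equation}
Also $\abs{R(s)}\asymp1$ for large $\abs x$. So multiplication by a chain preserves moderateness. We call a function \emph{almost sparse} on a vertical strip or half-plane if it becomes sparse there after division by $O(1)$ chains. The part of the divisor of a chain lying in a subinterval is again the divisor of a chain, up to two points. Thus we may assume that the chains are supported in the given region, and we may unite two regions.

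\begin{lemma}\label{almost}
For a quasi-split pair, $c$ and all $D_j$ are almost sparse on $\Re s\ge\epsilon$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
We first consider $c$. By Proposition \ref{MS} and Lemma \ref{jensen} we may assume that $w\sigma\simeq\sigma$. Restrict $M(w,s)$ to a non-zero $\K$-isotypic space which is spherical outside $S$. It is hermitian for real $s$, and its residues in $\Re s>0$ are positive semi-definite \cite[\S IV.3]{MW}. By \eqref{local}, after removing $O(\log Q)$ points we may apply Lemma \ref{interlace} on each remaining subinterval of $(0,C)$. Match each pole of $c$, except the last in its subinterval, with a zero lying before the next pole. This gives a chain $R$ such that the moderate function $c/R$ has $O(\log Q)$ poles in $\Re s>0$. Lemma \ref{jensen} applies to $c/R$.

For the $D_j$ we use Shahidi's induction on $l$ (\cite[\S4]{Sh}, see also \cite{Ar}). Let $j\ge2$. The dual group of $L$ and the root groups whose degree is divisible by $j$ generate a Galois-stable reductive subgroup of the dual group of $H$. It is dual to a quasi-split group which has $L$ as a maximal Levi subgroup, with associated representations $r_j,r_{2j},\dots$. By induction $D_j$ is almost sparse. Hence so is $D_1(s)/D_1(s+1)$, and therefore so is $D_1$.
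\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Take $(H,L,\sigma)=(M_\alpha,M,\pi)$, and let $S$ consist of the fixed set and the places dividing $\level(\pi)$. By \cite{Sh},
\begin{equation}\label{shahidi}
D_j(s)=\overline{D_j(1-\bar s)}\prod_{v\in S}\gamma_v(s,\sigma_v,r_j).
\end{equation}
Up to an exponential, each $\gamma_v$ is a quotient of Euler factors or $\Gamma$-factors of bounded degree. So the product is sparse on vertical strips. By Lemma \ref{almost} and \eqref{shahidi}, the $D_j$ are almost sparse both on $\Re s\ge\frac12$ and on $0<\Re s<\frac12$. Hence $c/R$ is sparse on $\Re s>0$, for a product $R$ of $O(1)$ chains supported on the positive axis. Put $B(s)=R(s)/R(-s)$. Proposition \ref{tame}, applied to $f=c/B$, shows that $n/B$ is tame. The two estimates follow from \eqref{L1} for $n/B$ and from \eqref{chain} for $B$.
\end{proof}

\section{Split classical groups and triality}\label{sec:cl}

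\subsection{}
We begin with the known results which we need. In the next lemma $\pi_n$, $\pi'_n$ and $\pi''_n$ denote arbitrary automorphic representations of $\GL(n,\A)$ and $\chi$ a Hecke character, all unramified outside $S$.

\begin{lemma}\label{known}
The partial $L$-functions of the following have $O(1)$ poles in $\C$:
\begin{enumerate}
\item $\pi_m\times\pi'_n$, \ $\wedge^2\pi_n\otimes\chi$, \ $\Sym^2\pi_n\otimes\chi$;
\item $\pi_2\times\pi'_m\times\pi''_n$ with $m\le3$, \ $\wedge^2\pi_4\times\pi'_n$;
\item $\wedge^3\pi_6\otimes\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For cuspidal representations, (1) is recalled in \cite[\S4.2 and Lemma 5.2]{FL}. Case (2) reduces to (1) by the functorial products for $\GL(2)\times\GL(2)$ and $\GL(2)\times\GL(3)$ and the exterior square lift for $\GL(4)$ \cite{Ram,KS,Kim}, which are compatible with the local lifts at all unramified places. Case (3) is the theorem of Ginzburg--Rallis \cite{GR}: in the usual normalization there are at most simple poles at $0$ and $1$. In general we pass to the cuspidal support, and each function becomes a product of shifts of functions from the list.
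\end{proof}

We also use the theorem of Cai--Friedberg--Kaplan \cite[Theorem 0.1 and \S2]{CFK}. It states that an automorphic representation of a split group $\Sp(2n)$ or $\GSpin(m)$, unramified outside a set $S$ which contains a finite place, has an automorphic transfer to the appropriate $\GL(N)$. The transfer is unramified, with the expected Satake parameter, at \emph{every} $v\notin S$.

If $L^{\rm der}$ is a product of special linear groups, possibly over extension fields or division algebras, then in all cases below $L$ embeds in the product of the corresponding general linear groups and the torus $L/L^{\rm der}$. Lemma \ref{change}(2) then expresses the $D_j$ by cuspidal representations of these groups. We will do this without further comment, and we list the $r_j$ only up to duals and twists by characters.

\subsection{}
We can now dispose of the first cases.

\begin{proposition}\label{classical}
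The pairs of split groups of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, and the pairs of groups of type $^3D_4$ or $^6D_4$, have property (P).
\end{proposition}

\begin{proof}
In the classical cases Lemma \ref{change} allows us to replace $H$ by $\GL(n)$, $\Sp(2n)$ or $\GSpin(m)$. After transferring the classical factor of $L$ by \cite{CFK}, each $D_j$ is as in Lemma \ref{known}(1). The group $G_2$ has property (L) by \cite[\S6]{FL}.

Consider a trialitarian group with cubic field $E/F$. The pairs coming from proper Levi subgroups involve only Hecke $L$-functions. There are two others. In the first, $H$ is quasi-split and $L^{\rm der}=\SL(2)$. Then $D_2$ is a Hecke $L$-function of $E$ and $D_3$ is a standard $L$-function for $\GL(2)$. The function $D_1$ is the Rankin--Selberg $L$-function of a representation of $\GL(2)$ and the automorphic induction to $\GL(3)$ of a Hecke character of $E$, which exists by \cite{JPSS}.

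In the second, $L^{\rm der}$ is an inner form of $\Res_{E/F}\SL(2)$ and $D_2$ is a Hecke $L$-function. By the Jacquet--Langlands correspondence, $D_1$ is the twisted triple product $L$-function of a discrete automorphic representation of $\GL(2,\A_E)$. (A twist by a Hecke character of $F$ is absorbed by extending the character to $E$. This can be done without ramification outside $S$ once $S$ generates the class group of $F$.) If this representation is cuspidal, $D_1$ has $O(1)$ poles by Ikeda \cite{Ik}. If it is one-dimensional, $D_1$ is a product of shifted Hecke $L$-functions.
\end{proof}

\section{Inner forms of $E_6$}\label{sec:E6}

An isotropic inner form of $E_6$ is split, or has anisotropic kernel of type $A_2\times A_2$ or $D_4$ \cite{Ti}. In view of Proposition \ref{classical}, it remains to treat the split pair of type $(E_6,A_1A_4)$ and inner pairs of the types
\[
(A_5,A_2A_2),\quad(E_6,A_5),\quad(E_6,A_2A_1A_2),\quad(D_5,D_4),\quad(E_6,D_5).
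\]

\subsection{}
For the first three of these five types, $r_1$ is $\St_3\otimes\St_3$, $\wedge^3\St_6$ and $\St_3\otimes\St_2\otimes\St_3$, respectively. The other $r_j$ are characters, $\St_2$ or $\St_3\otimes\St_3$. Property (P) follows from the Jacquet--Langlands correspondence \cite[\S4.3]{FL} and Lemma \ref{known}.

For $(E_6,A_1A_4)$ we have $l=2$ and $r_2=\St_5$. Here $P$ is not conjugate to $\bar P$, so $c$ is holomorphic on $\Re s\ge0$. The function $D_2$ is entire and has no zeros in $\Re s\ge1$. The identity
\[
D_1(s)=c(s)D_1(s+1)D_2(2s+1)/D_2(2s)
\]
therefore shows that $D_1$ is holomorphic on $\Re s\ge\frac12$. As $\sigma$ is generic, (P) follows from \eqref{shahidi}.

\subsection{}
In the last two cases $\sigma$ need not be generic. We first bound the poles of $c$.

\begin{lemma}\label{fewpoles}
Let $H$ be simply connected and let $(H,L)$ be of type $(E_6,D_5)$ or $(D_n,D_{n-1})$, $n\ge5$. Then $c$ has $O(\log Q)$ poles in $\Re s\ge0$.
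\end{lemma}

\begin{proof}
In the first case $P$ is not conjugate to $\bar P$, and there are no poles. In the second, $H=\Spin(V\oplus\mathbb H)$ for a quadratic space $V$ and a hyperbolic plane $\mathbb H$. The kernel of $L\to\SO(V)$ is $\Spin(\mathbb H)\simeq\Gm$. Extend $\sigma$ to the Levi subgroup $\GL(1)\times\GSpin(V)$ of $\GSpin(V\oplus\mathbb H)$. If $c$ has a pole, the extension is self-associate. Its central character is then trivial on the elements $z\,w(z)^{-1}$, $z\in\GL(1,\A)$, and these exhaust $\Spin(\mathbb H)(\A)$. So $\sigma$ descends to $\SO(V)$, and $D_1$ is its standard $L$-function. This has $O(1)$ poles by the doubling method (see \cite[\S5.2]{FL}). Now apply Proposition \ref{P}(1).
\end{proof}

\begin{proposition}\label{ranktwo}
Inner pairs of type $(D_5,D_4)$ or $(E_6,D_5)$ are tame.
\end{proposition}

\begin{proof}
We may take $H$ simply connected. By Lemmas \ref{fewpoles} and \ref{jensen} and Proposition \ref{tame}, it suffices to show that the zeros of $c$ in $0<\Re s\le\frac14$ are sparse. We will turn them into poles of an intertwining operator on a larger group.

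\emph{The larger group.} Let $b$ be the simple root of $H$ outside $L$. Joining a new node $a$ to $b$ gives the diagram $D_6$ or $E_7$. Let $P'=L'U'$ denote the parabolic subgroup obtained by deleting $a$ and $b$. In the split adjoint group, $a$ is a character of $L'$, and its kernel maps isomorphically onto the Levi subgroup of type $L$ in the split adjoint form of $H$. The cocycle defining $H$ may be taken in the latter group, so it lifts. Twisting, we obtain a simply connected group $G'\supset H$ in which $L'=L\times a^\vee(\Gm)$. Extend $\sigma$ to $L'(\A)$ trivially on the second factor.

The roots of $A_{L'}$ in $U'$ are $a$, $b$, $a+b$ and $d=a+2b$, and $d$ is orthogonal to $a$. For $\lambda\in\mathfrak a^*_{L',\C}$ let $\lambda_\gamma$ be the value of $\lambda$ on the absolute coroots belonging to $\gamma$. This is additive in $\gamma$. The Euler products attached to the four roots are
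\[
c_a(s)=\zeta_F^S(s)/\zeta_F^S(s+1),\qquad c_b=c_{a+b}=c,\qquad c_d,
\]
where $c_d$ comes from a pair of type $(A_1,\emptyset)$ or $(D_6,D_5)$. By Proposition \ref{P} and Lemmas \ref{fewpoles} and \ref{jensen}, each of them has $O(\log Q)$ poles in $\Re s\ge0$ and is sparse on $\Re s\ge\frac12$. The group $W'=N_{G'}(L')(F)/L'(F)$ contains the reflection $s_a$, which fixes $\sigma$, and an element $w_0$ acting by $-1$.

Let $\lambda(s)$ be the point with $\lambda_a=1$ and $\lambda_d=2s$, and put
\[
X(s)=\Res_{\lambda_a=1}M(w_0,\lambda)\big|_{\lambda=\lambda(s)} .
\]
We let $X(s)$ act on a finite-dimensional space $V$, namely the sum of finitely many $\K$-isotypic components, spherical outside $S$, in the space of automorphic forms induced from the cuspidal $\sigma$- and $w_0\sigma$-isotypic spaces. It is hermitian for real $s$. On the $\sigma$-part of $V$ we have
\[
X(s)=f(s)N(s),\qquad f(s)=c(s+\tfrac12)\,c_d(2s)\,c(s-\tfrac12),
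\]
where $N(s)$ is given by the local operators at $v\in S$.

\emph{The poles of $X$.} Let
\[
\Pi(\lambda)=(\lambda_d-1)\prod_{\gamma\ne a}\prod_y(\lambda_\gamma-y),
\]
where $y$ runs over the poles in $\Re s>0$ of the global rank one operators attached to $\gamma$ and to $\sigma$ or $w_0\sigma$. These poles are real and simple by \eqref{opbound}, and $\deg\Pi\ll\log Q$ by \eqref{local}. For $\varphi\in V$ let $\theta$ be the pseudo-Eisenstein series attached to $\Phi(\lambda)=\Pi(\lambda)e^{(\lambda,\lambda)}\varphi$. Multiplication by $(\lambda,\lambda)$ defines a self-adjoint operator $\Delta$ on the closed span of pseudo-Eisenstein series. For $\lambda_0$ deep in the positive chamber and large $z$ we have \cite[\S\S II.2, III.1]{MW}
\[
\mathcal R(z):=\langle(z-\Delta)^{-1}\theta,\theta\rangle=\int_{\Re\lambda=\lambda_0}\sum_{w\in W'}\frac{\langle M(w,\lambda)\Phi(\lambda),\Phi(-w\bar\lambda)\rangle}{z-(\lambda,\lambda)}\,\abs{d\lambda}.
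\]
Factor $M(w,\lambda)$ into rank one operators. By \eqref{opbound} and the choice of $\Pi$, the numerators decay rapidly in imaginary directions and are holomorphic over the closed positive chamber, except for a simple pole along $\lambda_a=1$ when $wa<0$. Move first $\Re\lambda_a$ and then $\Re\lambda_b$ to $0$. The integral over $\Re\lambda=0$ is a function $\mathcal R_0(z)$ holomorphic off $(-\infty,0]$.

In the residue along $\lambda_a=1$ we have $wa=-a$ or $wa=-d$, since the root spaces of $b$ and $a+b$ are not one-dimensional. If $wa=-d$ then $(-w\bar\lambda)_d=1$, and the term vanishes. This leaves $s_a$ and $w_0$. So the numerator of the residue is
\[
\Psi(s)=\Psi_0(s)+p(s)^2\langle X(s)\varphi,\varphi\rangle,\qquad p(s)=\Pi(\lambda(s))e^{(\lambda(s),\lambda(s))},
\]
with $\Psi_0$ entire. Write $(\lambda(s),\lambda(s))=\kappa_0+\kappa_1s^2$ with $\kappa_0,\kappa_1>0$, and put $z=\kappa_0+\kappa_1u^2$. For some constant $\kappa>0$, large $u$, and $x_1<u<x_2$ we obtain
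\[
\kappa\big(\mathcal R(z)-\mathcal R_0(z)\big)=\frac1{2\pi\iii}\int_{\Re s=x_1}\frac{\Psi(s)\,ds}{u^2-s^2}=\frac{\Psi(u)}{2u}+\frac1{2\pi\iii}\int_{\Re s=x_2}\frac{\Psi(s)\,ds}{u^2-s^2}.
\]
The last integral and $\mathcal R_0(z)$ are holomorphic in $0<\Re u<x_2$. On the other hand, $\mathcal R$ is the Cauchy transform of a positive measure on $\R$. Hence the poles of $\Psi$ in $\Re u>0$ are real and simple, with positive residues.

Since $\varphi$ is arbitrary, we conclude the following in $\Re s>0$. Away from the zeros of $p$, the poles of $X$ are real and simple, with positive semi-definite residues. A zero of $p$ of order $k$ is real, and $X$ has a pole of order at most $2k+1$ there.

\emph{The poles of $f$.} The local operators never vanish, and $V$ is arbitrary. So the same restrictions on position and order hold for the poles of $f$. In particular, the zeros of $p$ account for $O(\log Q)$ poles of $f$. If $w_0\sigma\not\simeq\sigma$, then $X$ interchanges the two orthogonal parts of $V$. A positive semi-definite residue must then vanish, and $f$ has no other poles in $\Re s>0$.

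If $w_0\sigma\simeq\sigma$, then $f$ is real on $\R$. Each local factor of $N(s)$ is the composite of the operator for $a$ at $\lambda_a=1$, which does not depend on $s$, with three rank one operators at $s+\frac12$, $2s$ and $s-\frac12$. By \eqref{local}, for $V$ large enough $N(s)$ is holomorphic of constant non-zero rank on $[\frac14,\frac12)$ off $O(\log Q)$ points. So Lemma \ref{interlace} applies between these points and the zeros of $p$. In either case, in the strip $\frac14\le\Re s<\frac12$ we have
\[
\#\{\text{poles of }f\}\le\#\{\text{real zeros of }f\}+O(\log Q).
\]
The function $c(s+\frac12)c_d(2s)$ is sparse on this strip. By \eqref{FE}, up to a sparse multiset the zeros and poles of $f$ there correspond under $s\mapsto\frac12-\bar s$ to the poles and zeros, respectively, of $c$ in $0<\Re s\le\frac14$. By Lemma \ref{fewpoles} the right-hand side is therefore $O(\log Q)$. Hence these zeros of $c$ are sparse.
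\end{proof}

\section{The exceptional group $F_4$}\label{sec:F4}

Let $H$ be split of type $F_4$. By Proposition \ref{classical} we need only prove (P) for its four maximal Levi subgroups. The representations are as follows.
\[
\begin{array}{c|l}
L&r_1,\dots,r_l\\\hline
\text{type }A_2A_1&\St_3\otimes\St_2,\quad\St_3\otimes\Sym^2\St_2,\quad\St_2,\quad\St_3\\
\text{type }A_1A_2&\St_2\otimes\Sym^2\St_3,\quad\Sym^2\St_3,\quad\St_2\\
\GSpin(7)&\wedge^3\St_6-\St_6,\quad\text{a character}\\
\GSp(6)&\text{spin},\quad\St_7
\end{array}
\]

\subsection{}
The first line and all $r_j$ with $j\ge2$ are covered by Lemma \ref{known}(1), the Gelbart--Jacquet lift \cite{GJ}, and the transfer of \cite{CFK} for $\Sp(6)$.

In the second and third lines we write $D_1$ as a quotient,
\[
\frac{L^S(s,\pi_2\times\pi_3\times\pi_3)}{L^S(s,\pi_2\times\wedge^2\pi_3)}\qquad\text{and}\qquad\frac{L^S(s,\wedge^3\pi_6\otimes\chi)}{L^S(s,\pi_6\otimes\chi')},
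\]
respectively, where $\pi_6$ is the transfer of $\sigma$ to $\GL(6)$. The numerators have $O(1)$ poles by Lemma \ref{known}. The denominators are $L$-functions of $\sigma$ attached to six-dimensional representations. By Remark \ref{image}, they are the functions $D_1$ of the split pairs of type $(A_4,A_1A_2)$ and $(B_4,B_3)$, for data whose $Q$ is bounded by a power of ours. These pairs have $l=1$ and property (P). So the denominators have sparse zeros in $\Re s\ge-\frac14$ by Proposition \ref{P}(2), and (P) follows.

\subsection{}
For the spin $L$-function we need a lemma on $E_7$. Its proof uses the unitarity of residual representations to exclude poles, in the manner of Kim \cite{Kim99}.

We recall what is known about unitarity. Consider a split adjoint $p$-adic group of type $E_7$, and suppose that the spherical representation with Satake parameter $t_0q^\chi$ is unitary, where $t_0$ is compact and $\chi$ is real. Let $\mathfrak g_0$ be the Lie algebra of the centralizer of $t_0$. By the reduction of Barbasch--Moy \cite{BM} and the classification of Barbasch and Barbasch--Ciubotaru \cite{Ba,BC}, there is a (possibly zero) $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g_0$ with the following property. The element $\nu=\chi-h/2$ lies in the centralizer $\mathfrak z$ of the triple in $\mathfrak g_0$, and it is a generic spherical unitary parameter for $\mathfrak z$. These parameters are listed for all types in \cite{Ba,BC,BCP}. We use only the following feature of the lists:
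\begin{equation}\label{two}
\text{every root of $\mathfrak z$ takes a value less than $2$ on $\nu$.}
\end{equation}

\begin{lemma}\label{E7}
For the split simply connected pair of type $(E_7,D_6)$, the function $c$ has at most $64$ poles in $\Re s\ge1$.
\end{lemma}

\begin{proof}
The dual group of $L$ is the centralizer of $\vartheta^\vee$, where $\vartheta$ is the highest root of the dual group of $H$. The representation $r_2$ is one-dimensional and gives a Hecke character $\omega$. We may assume that $\sigma$ is self-associate, so that $\omega^2=1$. Fix $v\notin S$ with $\omega_v=1$. Lift the Satake parameter of $\sigma_v$ to an element $t_0q_v^\mu$ of the simply connected complex group. Then $\vartheta(t_0)=1$ and $\vartheta(\mu)=0$.

Let $x\ge1$ be a pole of $c$. By Proposition \ref{MS} it is a pole of an Eisenstein series which is spherical at $v$, and the residue is square-integrable. So the spherical representation with parameter $t_0q_v^\chi$, $\chi=\mu+x\vartheta^\vee$, is unitary. This persists for the adjoint group, in which the image of $H(F_v)$ has finite index.

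There are $32$ roots $\beta$ with $\beta(\vartheta^\vee)=1$. Suppose that $\beta(\mu)+x\ne\pm1$ for all of them. Then the $(\pm1)$-eigenspaces of $\operatorname{ad}\chi$ lie in $\mathfrak{so}_{12}$, and hence so does the triple $(e,h,f)$. The root space of $\vartheta$ commutes with $\mathfrak{so}_{12}$ and with $t_0$, so it lies in $\mathfrak z$. But $\nu$ acts on it by $2x\ge2$, contrary to \eqref{two}. Thus there are at most $64$ possibilities for $x$, and the poles are simple.
\end{proof}

\subsection{}
The following result completes the proof of Theorem \ref{main}.

\begin{proposition}
For $\sigma\in\Pi_{\rm cusp}(\GSp(6,\A))$, the function $D(s)=L^S(s,\sigma,\mathrm{spin})$ has $O(1)$ poles in $\Re s>-\frac12$.
\end{proposition}

\begin{proof}
We may assume that $S$ contains the places above $2$ and those where a fixed additive character is ramified. Let $n\ge4$ be minimal such that the theta lift of $\sigma$ to the split group $\GSO(2n)$ is non-zero. By the theory of Rallis \cite{Ral}, applied to the restriction of $\sigma$ to $\Sp(6)$, we have $n\le6$, and the lift is cuspidal if $n>4$. Let $\Theta$ be an irreducible quotient of the lift.

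At each $v\notin S$ the representation $\Theta_v$ is unramified. Its Satake parameter is the image of $(t_{\sigma_v},e_v)$ under
\[
\GSpin(7,\C)\times\Spin(2n-7,\C)\to\GSpin(2n,\C),
\]
where $e_v$ is the image of $\operatorname{diag}(q_v^{1/2},q_v^{-1/2})$ under the principal $\SL(2)$. (See \cite[\S3]{CG}; an unramified twist reduces this local statement to trivial central character.) A half-spin representation restricts to the tensor product of the two spin representations. So the partial half-spin $L$-function of $\Theta$ is
\[
D(s),\qquad D(s-\tfrac12)D(s+\tfrac12),\qquad D(s-\tfrac32)D(s-\tfrac12)D(s+\tfrac12)D(s+\tfrac32)
\]
for $n=4,5,6$, respectively. As in Remark \ref{image}, we pull $\Theta$ back to the Levi subgroup of type $D_n$ in the split simply connected group of type $D_5$, $E_6$ or $E_7$, so that the half-spin representation becomes $r_1$. For $n=4$ this uses triality. No bound on the level of $\Theta$ will be needed.

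If $n=4$, then $D$ is the standard $L$-function of an automorphic representation of $\GSpin(8)$. It has $O(1)$ poles by \cite{CFK} and Lemma \ref{known}.

If $n=5$, the function $c$ attached to the pull-back of $\Theta$ is $D(s-\frac12)/D(s+\frac32)$. It is holomorphic on $\Re s\ge0$, because the parabolic subgroup is not conjugate to its opposite. Hence $D(s)=c(s+\frac12)D(s+2)$ is holomorphic on $\Re s>-\frac12$.

If $n=6$, then for a unitary Hecke character $\omega$ we have
\[
c(s)=\frac{D(s-\frac32)}{D(s+\frac52)}\cdot\frac{L^S(2s,\omega)}{L^S(2s+1,\omega)}.
\]
The second quotient has no zeros or poles in $\Re s>1$. By Lemma \ref{E7}, $D(s)/D(s+4)$ has at most $64$ poles in $\Re s>-\frac12$. Since $D$ is holomorphic in a fixed right half-plane, the proposition follows.
\end{proof}

\begin{remark}\label{open}
Among the isotropic exceptional groups, we leave (TWN+) open for the types $E_7$, $E_8$, $^2E_6$ and for the rank one forms of $F_4$. The main difficulty lies in the zeros of $c$ near the imaginary axis for non-generic cusp forms. The proof of Proposition \ref{ranktwo} needs a larger group with a new node attached to $b$, and no such group exists for pairs such as $(E_7,D_6)$ or $(E_8,E_7)$. For generic cusp forms, the only obstruction to omitting $\eta$ in Theorem \ref{generic} is a possible long chain of interlacing real zeros and poles extremely close to $s=0$.
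\end{remark}

\end{document}
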